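\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\renewcommand\theenumi{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
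\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Undecidability of set-theoretic complete intersections]{Euler classes and the undecidability of set-theoretic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm computes the arithmetic rank of an ideal in a finitely generated $\Q$-algebra. For every $r\ge 2$ there is a fixed affine variety in which it is undecidable whether a subvariety of codimension $r$ is a set-theoretic complete intersection. This variety can be chosen normal for $r\ge 3$, and a factorial complete intersection for large $r$. The arithmetic rank is also uncomputable in a fixed graded domain and in its completion.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the number of equations needed to define a subvariety of an affine variety cannot be computed. The \textbf{arithmetic rank} $\ara I$ of an ideal $I$ in a Noetherian ring is the least $r$ such that $\sqrt I=\sqrt{(f_1,\dots,f_r)}$ for some $f_1,\dots,f_r$. It is at least the height of $I$, and $I$ is a \textbf{set-theoretic complete intersection} if the two numbers agree.

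The problem of determining this number goes back to Kronecker. In a finitely generated $\Q$-algebra Gr\"obner bases decide whether two given ideals have the same radical, so a true inequality $\ara I\le r$ can be confirmed by a search. To refute such an inequality one needs an obstruction. Our main result says that no computable collection of obstructions is sufficient.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is a finitely generated $\Q$-domain $R$ such that no algorithm decides whether a given prime ideal of height $r$ in $R$ is a set-theoretic complete intersection. One can choose $R$ normal if $r\ge3$, and a factorial complete intersection if $r$ is sufficiently large.
\end{theorem}

The ideals which we use are local complete intersections. For each of them the answer is the same over all fields of characteristic zero, so allowing equations with complex coefficients does not help. The construction has two further consequences.

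\begin{theorem}\label{thm:graded}
There is a standard graded $\Q$-domain $H$ such that no algorithm decides whether a given homogeneous ideal of $H$ has arithmetic rank at most $2$. The same holds if the two equations are required to be homogeneous, and also if they are allowed to lie in the localization or in the completion of $H$ at the irrelevant ideal.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $Y$ be the product of the smooth quadric $x_1y_1+x_2y_2=z(1-z)$ with an affine space over $\Q$ of suitable dimension, and let $Z\subset Y$ be the linear subspace $x_1=x_2=z=0$. No algorithm decides, given a closed subvariety $W\subset Y$, whether $Z$ is the zero set of two functions in some Zariski neighborhood of $W$.
\end{theorem}

In Section~\ref{sec:K2} we encode a Diophantine equation by Steinberg symbols of a nonreduced ring. Such a symbol has infinite order if the equation has no solution. In Section~\ref{sec:ranktwo} we show that a solution makes the symbol vanish already by identities between $2\times2$ matrices. In Section~\ref{sec:oriented} we turn the symbols into projective modules which are either free or have an Euler class of infinite order. This gap is what the set-theoretic problem requires, since an obstruction has to survive every thickening of the subvariety. The three theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:app} states the results from $K$-theory on which we rely.

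General upper bounds for the arithmetic rank are due to Eisenbud and Evans \cite{EE}, Cowsik and Nori \cite{CN}, Boraty\'nski \cite{Bor} and Lyubeznik \cite{Lyu}, among others. Lower bounds usually come from local, singular or \'etale cohomology. They give exact values for special families, such as determinantal varieties \cite{BS} and, recently, residual intersections and nullcones \cite{BMMP,BMM}. Walther \cite{Wal} showed that the bound from local cohomology is computable in polynomial rings of characteristic zero. Undecidability is known for other problems of algebraic geometry (cf.~\cite{Poo,BY}), but we are not aware of an earlier result of this kind for the arithmetic rank.

Several of our tools have known origins. Diophantine equations have long been encoded by linear differential equations whose monomial solutions record the integer points, see \cite{DL}. Nonzero nilpotent elements with vanishing differential go back to Reiffen \cite{Rei}, and their role for $K_2$ is discussed in \cite{GT}. Section~\ref{sec:ranktwo} adapts the symbols of Dennis and Stein \cite{DS} and van der Kallen's presentation by transvections \cite{vdK}. The passage from an ideal to a projective module is Boraty\'nski's \cite{Bor}, in the universal form due to Mohan Kumar and Nori (cf.~\cite{Swa}). For the description of oriented ideals by points of quadrics see \cite{AF}.

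The rings in Theorems~\ref{thm:main} and~\ref{thm:graded} are singular. We do not settle whether the arithmetic rank is computable in polynomial rings over a field, or in positive characteristic.

\medskip
\textbf{Convention:} Rings are commutative $\Q$-algebras, and ideals are given to algorithms by generators. The letter $k$ denotes an arbitrary field of characteristic zero, and $B_k:=B\otimes_\Q k$.

\section{A Diophantine equation in \texorpdfstring{$K_2$}{K2}}\label{sec:K2}

We fix a polynomial $p\in\Z[\nu_1,\dots,\nu_q]$ whose set of values
\[
 \DD:=p(\Z^q)
\]
is not recursive. It exists by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Dav}. Indeed, let $\{a\ge0\mid \exists \nu: f(a,\nu)=0\}$ be a nonrecursive Diophantine set and substitute a sum of four squares for $a$. Then this set consists of the nonnegative values of $(1+a)(1-f(a,\nu)^2)-1$.

The goal of this section is a ring $C$ with a sequence of Steinberg symbols, indexed by $n\in\Z$, which have infinite order for $n\notin\DD$. All rings constructed in this paper are independent of $n$.

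\subsection{A system of linear differential equations}

Let $\Lambda:=\Z^{q+2}$ with coordinate functions $\nu_1,\dots,\nu_q,\rho,\tau$, and denote the last two basis vectors by $e_\rho,e_\tau$. Let $S:=\Q[\frac12\Lambda]$ be the Laurent polynomial ring with monomials $\chi^m$, $m\in\frac12\Lambda$. We allow half-integral exponents in order to make $\chi^m$ a square for $m\in\Lambda$.

Put $d_0:=\deg p\ge1$. Let $V$ be the $\Q$-vector space of polynomials of degree at most $d_0$ in $\nu,\rho$. Let $V^+:=V+\sum_\theta\theta V$, where $\theta$ runs through all $q+2$ coordinate functions. Consider the finite set
\[
 \Xi:=\bigl\{(\nu,p(\nu),\tau)\in\Lambda \bigm| 0\le\nu_i\le d_0(d_0+1),\ \tau\in\{0,1\}\bigr\}.
\]
Let $\Lambda_0\subset\Lambda$ be the kernel of $\rho$, and let $\bar S:=\Q[\frac12\Lambda/\Lambda_0]$ be the corresponding quotient of $S$, with monomials $\bar\chi^m$. We define a finitely generated $S$-module and elements of it by
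\[
 M:=(S\otimes V^*)\oplus\bar S,\qquad
 h_\xi:=\bigl(\chi^\xi\otimes\ev_\xi,\ \tau(\xi)\bar\chi^\xi\bigr),\qquad
 \mu_n:=(0,\bar\chi^{ne_\rho}).
\]
Here $\xi\in\Xi$, $n\in\Z$, and $\ev_\xi$ is the evaluation at $\xi$.

\begin{lemm}\label{lemm:dioph}
In the vector space $M\otimes_\Z\Lambda=M\otimes_\Q\Q^{q+2}$ the following holds.
\begin{enumerate}
\item If $n\in\DD$, then $\mu_n\otimes e_\tau$ is a $\Q$-linear combination of elements $\chi^mh_\xi\otimes m$ with $m\in\Lambda$ and $\xi\in\Xi$.
\item If $n\notin\DD$, then it is not such a combination, even with $m\in\frac12\Lambda$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $m\in\frac12\Lambda$ and rational numbers $c_\xi$. Put $\ell(f):=\sum_\xi c_\xi f(\xi)$ and consider
\begin{equation}\label{eq:comb}
 \sum_\xi c_\xi\,\chi^{m-\xi}h_\xi\otimes(m-\xi)
 =\sum_\xi c_\xi\bigl(\chi^m\otimes\ev_\xi,\ \tau(\xi)\bar\chi^m\bigr)\otimes(m-\xi).
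\end{equation}
Its first component vanishes if and only if $\ell(\theta f)=\theta(m)\ell(f)$ for all $f\in V$ and all $\theta$. By induction on the degree this means
\begin{equation}\label{eq:interp}
 \ell(f)=\ell(1)f(m)\quad\text{for all } f\in V^+ .
\end{equation}
Assume \eqref{eq:interp}. The $\theta$-coordinate of the second component is $\ell\bigl(\tau\cdot(\theta(m)-\theta)\bigr)\bar\chi^m$. For $\theta\ne\tau$ it vanishes, as $\tau,\tau\theta\in V^+$. Since $\tau^2=\tau$ on $\Xi$, the second component is therefore
\begin{equation}\label{eq:second}
 \ell(1)\,\tau(m)(\tau(m)-1)\,\bar\chi^m\otimes e_\tau .
\end{equation}

(a) Let $n=p(\nu^0)$ and $m:=(\nu^0,n,2)$. For $f\in V^+$ the polynomial $f(\nu,p(\nu),\tau)$ has degree at most $d_0(d_0+1)$ in each $\nu_i$ and at most $1$ in $\tau$. Lagrange interpolation thus yields $c_\xi$ satisfying \eqref{eq:interp} with $\ell(1)=1$. Then \eqref{eq:comb} equals $2\mu_n\otimes e_\tau$.

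(b) Every combination is a sum of expressions \eqref{eq:comb} with distinct $m$. If it equals $\mu_n\otimes e_\tau$, then the first component of each of them vanishes. By \eqref{eq:second}, one of them has $m\in ne_\rho+\Lambda_0\subset\Lambda$ and $\ell(1)\ne0$. The polynomial $\rho-p\in V$ vanishes on $\Xi$, hence at $m$ by \eqref{eq:interp}. So $n\in\DD$.
\end{proof}

We identify the module of differentials $\Omega_S$ with $S\otimes_\Z\Lambda$ by $d\chi^m=\chi^m\otimes m$. The lemma then says that $n\in\DD$ if and only if the equation $\sum_\xi h_\xi\otimes du_\xi=\mu_n\otimes e_\tau$ in $M\otimes_S\Omega_S$ has a solution $u_\xi\in S$. Its left hand side becomes an exact form once the $h_\xi$ have differential zero. We arrange this next.

\subsection{A nonzero element with vanishing differential}\label{subsec:G}

Consider $4\times6$ arrays of variables $a_{ij}$ and $X_{ij}$. By a \textbf{line} we mean a row or a column. Let $\Psi$ be the sum, over all ten lines, of the product of the $X_{ij}$ in the line. Let $a_{ij}$ act as $\partial/\partial X_{ij}$, and let $G$ be the quotient of $\Q[a_{ij}]$ by the annihilator of $\Psi$. This is an Artinian local ring with maximal ideal $\mm=(a_{ij})$. Applying monomials to $\Psi$ gives the following relations in $G$.
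\begin{itemize}
\item Each $a_{ij}$ has square zero.
\item All lines have the same product $h$. It sends $\Psi$ to $1$, so $h\ne0$ and $\mm h=0$.
\item For $a=a_{ij}$, the product of the other entries of its row equals the product of the other entries of its column, as both send $\Psi$ to $X_{ij}$. We denote this element by $a^*$.
\end{itemize}
Summing the Leibniz rule over the rows and over the columns gives $4\,dh=\sum_a a^*da=6\,dh$. Hence $dh=0$. We will repeat this double count with matrices in Lemma~\ref{lemm:vanish}.

\subsection{The ring \texorpdfstring{$C$}{C} and its symbols}

Define an $S$-algebra
\[
 \widetilde C:=S\oplus\bigoplus_{\xi\in\Xi}(S\otimes\mm)_\xi\oplus M
\]
as follows. Each $S\oplus(S\otimes\mm)_\xi$ is a copy of the ring $S\otimes G$, the summands other than $S$ annihilate one another, and $M^2=0$. The $S$-span of the elements $(1\otimes h)_\xi-h_\xi$ is an ideal $\mathfrak k$, and we put $C:=\widetilde C/\mathfrak k$. This is a finitely generated $\Q$-algebra of the form $S\oplus N$ with a nilpotent ideal $N$. Elements of $M$ and their images in $C$ are denoted by the same letters.

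\begin{prop}\label{prop:K2}
If $n\notin\DD$, then no nonzero power of the Steinberg symbol $\{1+\mu_n,\chi^{e_\tau}\}\in K_2(C_k)$ lies in the image of $K_2(k)$.
\end{prop}

\begin{proof}
Let $\overline M$ be the quotient of $M\otimes_S\Omega_S$ by the $\Q$-span of all $h_\xi\otimes du$ with $u\in S$. The class of $\mu_n\otimes e_\tau$ in $\overline M$ is nonzero by Lemma~\ref{lemm:dioph}(b). Choose a linear form $\varepsilon:G\to\Q$ with $\varepsilon(1)=0$ and $\varepsilon(h)=1$, and define $\Q$-linear maps
\begin{align*}
 \Phi_\xi&:\Omega_{S\otimes G}\to\Omega_S\otimes G\to\overline M, & \eta\otimes g&\mapsto\varepsilon(g)\,h_\xi\otimes\eta,\\
 \Phi_M&:\Omega_{S\oplus M}\to\overline M, & (s+\mu)\,d(s'+\mu')&\mapsto\mu\otimes ds'-\mu'\otimes ds .
\end{align*}
The second formula respects the relations $a\,d(bc)=ab\,dc+ac\,db$, so $\Phi_M$ is well defined. All these maps vanish on exact forms. We compose them with the projections of $\widetilde C$ onto the copies of $S\otimes G$ and onto $S\oplus M$, and call their sum $\Phi:\Omega_{\widetilde C}\to\overline M$.

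Let $\iota=u\bigl((1\otimes h)_\xi-h_\xi\bigr)$ with $u\in S$, and let $c\in\widetilde C$ have $S$-component $s$. Since $\mm h=0$,
\[
 \Phi(\iota\,dc)=uh_\xi\otimes ds-uh_\xi\otimes ds=0 .
\]
Then $\Phi$ also kills $c\,d\iota=d(c\iota)-\iota\,dc$. So it descends to $\Omega_C/dC$, and it extends $k$-linearly to $\Omega_{C_k/k}/dC_k$.

Composing with the map of \ref{A:MS} gives a homomorphism $K_2(C_k,N_k)\to\overline M\otimes k$. It sends our symbol to $\pm\Phi(\mu_n\,d\chi^{e_\tau}/\chi^{e_\tau})=\pm\mu_n\otimes e_\tau\neq0$. Thus the symbol has infinite order in the second summand of $K_2(C_k)=K_2(S_k)\oplus K_2(C_k,N_k)$, whereas $K_2(k)$ maps to the first.
\end{proof}

\section{Symbols in rank two}\label{sec:ranktwo}

For $n\in\DD$ we will have to write down two equations. A relation in the stable group $K_2(C)$ is too weak for this. In this section we prove the required relation in a group built from $2\times2$ matrices.

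\subsection{The group \texorpdfstring{$\Gamma$}{Gamma}}

For a ring $B$, a column $v\in B^2$ and $c\in B$ define the \textbf{transvection}
\[
 T(v,c):=1+c\,v\,(-v_2,\ v_1)\in\SL_2(B).
\]
We do not require $v$ to be unimodular, so transvections lift along surjections of rings. Let $\TT(B)$ be the group they generate. For $b\in B$ and $g\in\SL_2(B)$ one has
\begin{equation}\label{eq:transv}
\begin{gathered}
 T(v,c)T(v,c')=T(v,c+c'),\qquad T(bv,c)=T(v,b^2c),\\
 g\,T(v,c)\,g^{-1}=T(gv,c).
\end{gathered}
\end{equation}

Fix a surjection $A\to C$ from a polynomial ring over $\Q$ and let $D:=A\times_CA$. This ring is finite over the diagonal copy of $A$, hence finitely generated. Put
\[
 \Delta:=\{g\in\TT(A)\mid(g,1)\in\TT(D)\},\qquad \Gamma:=\TT(A)/\Delta .
\]
The subgroup $\Delta$ is normal, because $(g,g)\in\TT(D)$ for all $g\in\TT(A)$. Its elements become the identity over $C$, so there is a homomorphism $\pi:\Gamma\to\SL_2(C)$.

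If $(v,c)$ and $(v',c')$ have the same image over $C$, then $(T(v,c),T(v',c'))$ is a transvection over $D$, and so $T(v,c)T(v',c')^{-1}\in\Delta$. Hence $\Gamma$ is generated by well-defined elements $X(v,c)$ with $v\in C^2$ and $c\in C$. They satisfy the first two identities of \eqref{eq:transv}, and
\[
 \gamma X(v,c)\gamma^{-1}=X(\pi(\gamma)v,c)\quad\text{for all }\gamma\in\Gamma .
\]
In particular $\ker\pi$ is central.

Put $x_+(a):=X(e_1,a)$ and $x_-(b):=X(e_2,-b)$. They lift the upper and the lower elementary matrix. For a unit $u\in C$ put
\[
 w(u):=x_+(u)x_-(-u^{-1})x_+(u),\qquad \eta(u):=w(u)w(-1).
\]
Then $\eta(u)$ lifts $\diag(u,u^{-1})$. Every lift of this matrix conjugates $x_\pm(a)$ to $x_\pm(u^{\pm2}a)$, and $w(1)$ conjugates $x_\pm(a)$ to $x_\mp(-a)$. With $[\gamma,\gamma']:=\gamma\gamma'\gamma^{-1}\gamma'^{-1}$ we define
\[
 \langle u,v\rangle:=[\eta(u),\eta(v)]\in\ker\pi .
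\]
Since $\ker\pi$ is central, this pairing on units is bimultiplicative and alternating, and it can be computed from arbitrary lifts of the two diagonal matrices. In formulas which involve only elements of $\ker\pi$ we write this group additively.

\subsection{A Leibniz rule}

Let $a,b\in C$ have square zero. The commutator
\[
 \kappa(a,b):=[x_+(a),x_-(b)]
\]
lifts $\diag(1+ab,1-ab)$. Therefore
\[
 \delta(a,b):=\kappa(a,b)\kappa(b,a)^{-1}
\]
lies in $\ker\pi$. It plays the role of $2a\,db$ modulo exact forms.

\begin{lemm}\label{lemm:leibniz}
Let $a,b,a_1,\dots,a_l\in C$ have square zero.
\begin{enumerate}
\item $\delta(a,b)=-\delta(b,a)$, and $\delta(ca,b)=\delta(a,cb)$ for $c\in\Q$.
\item If $v$ is the square of a unit, then $\delta(va,b)-\delta(a,vb)=\langle v,1+vab\rangle$.
\item If $l=4$ or $l=6$, then $\sum_{i=1}^l\delta\bigl(a_i,\prod_{j\ne i}a_j\bigr)=0$.
\end{enumerate}
\end{lemm}

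\begin{proof}
For $a'\in aC$ and $b'\in bC$ the unit $1+a'b'$ acts trivially on $aC$ and on $bC$. So $\kappa(a',b')$ is central in the group generated by $x_+(aC)$ and $x_-(bC)$. Consequently $\kappa$ is biadditive on $aC\times bC$, with commuting values. Since $\Q\otimes_\Z\Q=\Q$, rational scalars can be moved from one argument to the other. This proves the second claim of (a), and the first holds by definition.

Conjugation by $w(1)$ sends $\kappa(a,b)$ to $\kappa(-b,-a)^{-1}=\kappa(b,a)^{-1}$. Hence, for elements of square zero and $z\in\ker\pi$,
\begin{equation}\label{eq:double}
 \kappa(a',b')=z\,\kappa(a,b)\quad\Longrightarrow\quad\delta(a',b')-\delta(a,b)=2z .
\end{equation}
Conjugation by $\eta(u)$ gives
\begin{equation}\label{eq:torus}
 \kappa(u^2a,u^{-2}b)=\langle u,1+ab\rangle\,\kappa(a,b).
\end{equation}
Replacing $b$ by $u^2b$ and applying \eqref{eq:double} we get (b) for $v=u^2$.

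Now let $c\in C$ have square zero. We take $u=1\pm c/2$ in \eqref{eq:torus} and expand by biadditivity. With $z:=\kappa(ac,b)\kappa(a,bc)^{-1}\in\ker\pi$ the result is
\[
 z^{\pm1}\kappa(ac,bc)^{-1}=\langle1\pm c/2,\,1+ab\rangle .
\]
The quotient of these two equations is $2z=\langle1+c,1+ab\rangle$. By \eqref{eq:double} and (a),
\[
 \delta(a,bc)+\delta(b,ac)=\langle1+ab,1+c\rangle .
\]
Adding this identity for $(a,b,c)=(a_1,a_2,a_3a_4)$ and $(a_3,a_4,a_1a_2)$ proves (c) for $l=4$. For $l=6$ add the case $l=4$ for $(a_1,a_2,a_3,a_4a_5a_6)$ and $(a_4,a_5,a_6,a_1a_2a_3)$. The two unwanted terms cancel by (a).
\end{proof}

\begin{lemm}\label{lemm:vanish}
If $v\in C$ is the square of a unit, then $\langle v,1+cvh_\xi\rangle=0$ for all $c\in\Q$ and $\xi\in\Xi$.
\end{lemm}

\begin{proof}
We work in the image in $C$ of the $\xi$-th copy of $G$, where $h=h_\xi$. Let $a_1,\dots,a_l$ be a line of the array in Subsection~\ref{subsec:G}. Apply Lemma~\ref{lemm:leibniz}(c) to $cva_1,a_2,\dots,a_l$, and rewrite the first term by means of (a) and (b). This gives
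\[
 \sum_{i=1}^l\delta(a_i,cva_i^*)=-\langle v,1+cvh\rangle .
\]
The left hand sides have the same sum over the four rows as over the six columns. So $0=2\langle v,1+cvh\rangle=\langle v,1+2cvh\rangle$, and $c$ was arbitrary.
\end{proof}

\subsection{The matrices \texorpdfstring{$\alpha_n$}{alpha n}}

By its definition, $\langle1+\mu_n,\chi^{e_\tau}\rangle$ is an explicit word in elements $x_\pm(a)$ with $a\in C$. We lift the entries $a$ to $A$ and evaluate the word on elementary matrices. The result is a matrix $g_n\in\TT(A)$ which becomes the identity over $C$. Put
\[
 \alpha_n:=(g_n,1)\in\SL_2(D).
\]
This matrix can be computed from $n$.

\begin{prop}\label{prop:K1}
If $n\in\DD$, then $\alpha_n$ is a product of transvections over $D$. If $n\notin\DD$, then $\alpha_n$ has infinite order in $K_1(D_k)$.
\end{prop}

\begin{proof}
Since $M^2=0$, the rule $\mu\otimes m\mapsto\langle\chi^m,1+\mu\rangle$ defines a homomorphism $M\otimes_\Z\Lambda\to\ker\pi$. By Lemma~\ref{lemm:vanish} it kills $c\chi^mh_\xi\otimes m$ for all $c\in\Q$ and $m\in\Lambda$. If $n\in\DD$, it therefore kills $\mu_n\otimes e_\tau$ by Lemma~\ref{lemm:dioph}(a). This means $g_n\in\Delta$, which is the first claim.

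For the second claim read the lifted word in the stable Steinberg group $\St(A_k)$, and call the result $\sigma$. Its image in $\St(C_k)$ is $\{1+\mu_n,\chi^{e_\tau}\}^2$ by \ref{A:Milnor}. Suppose that $\alpha_n^l$ is trivial in $K_1(D_k)$ for some $l>0$, and lift it to $\St(D_k)$. The two projections $\sigma_1,\sigma_2\in\St(A_k)$ of this lift have the same image in $\St(C_k)$. Moreover $\sigma_1\in\sigma^lK_2(A_k)$ and $\sigma_2\in K_2(A_k)$. Hence the $2l$-th power of the symbol comes from $K_2(A_k)=K_2(k)$. By Proposition~\ref{prop:K2} this forces $n\in\DD$.
\end{proof}

\section{Oriented ideals and their Euler classes}\label{sec:oriented}

We now pass from $K_1$ to $K_0$. The matrices $\alpha_n$ first give ideals in a nonnormal domain. We then move these ideals to normal rings, and finally replace them by projective modules.

\subsection{Preliminaries}

Let $O_r$ be the coordinate ring of the smooth affine quadric $\sum_{i=1}^rx_iy_i=z(1-z)$ over $\Q$.

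\begin{defn}
An \textbf{oriented ideal of length $r$} in a ring $B$ is a homomorphism $O_r\to B$, that is, a triple $\omega=(x,y,z)\in B^r\times B^r\times B$ with $x\cdot y=z(1-z)$. Its underlying ideal is $I(\omega):=(x_1,\dots,x_r,z)$. We call $\omega$ \textbf{trivial} if $I(\omega)$ has generators $f_1,\dots,f_r$ with $f_i\equiv x_i\bmod I(\omega)^2$.
\end{defn}

In $O_r$ the sequence $x$ is regular. So the localized Koszul complex $\Kos(x)[\frac1{1-z}]$ is a flat resolution of $O_r/(x,z)$, and it is a perfect complex because $O_r$ is regular. By base change,
\[
 \KK(\omega):=\Kos(x)\bigl[\tfrac1{1-z}\bigr]
\]
is a perfect complex over $B$ for every $\omega$. We denote its class by $[\omega]\in K_0(B)$. The \textbf{Euler class} of a finitely generated projective $B$-module $E$ is
\[
 \eu(E):=\sum_i(-1)^i\bigl[{\textstyle\bigwedge^i}E\bigr]\in K_0(B).
\]

\subsection{Oriented ideals of length two}

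Write $D=A'/J$ with a polynomial ring $A'$ over $\Q$, and put
\[
 R_0:=\{f\in A'[t]\mid f(0)\equiv f(1)\bmod J\}.
\]
This ring contains $A'[t^2-t]$, over which $A'[t]$ is finite. So $R_0$ is finitely generated, $\Spec A'[t]\to\Spec R_0$ is surjective, and $R_{0,k}$ is a domain. The set $\mathfrak c:=\{f\mid f(0),f(1)\in J\}$ is an ideal of both $R_0$ and $A'[t]$.

\begin{prop}\label{prop:two}
From $n$ one can compute an oriented ideal $\omega_n$ of length $2$ in $R_0$ with the following properties. The class $[\omega_n]$ has rank zero. If $n\in\DD$, then $\omega_n$ is trivial. If $n\notin\DD$, then $[\omega_n]$ has infinite order in $K_0(R_{0,k})$.
\end{prop}

\begin{proof}
Let $a,a'\in A'^2$ lift the first column of $\alpha_n$ and the first row of $\alpha_n^{-1}$. Put
\[
 v:=(1-t)e_1+ta,\qquad v':=(1-t)e_1+ta',\qquad \zeta:=1-v\cdot v'\in\mathfrak c ,
\]
and define
\[
 \omega_n=(x,y,z):=\bigl(\zeta v,\ \zeta(1+\zeta)v',\ 1-\zeta^2\bigr).
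\]
Its entries lie in $R_0$, and $x\cdot y=\zeta^2(1-\zeta^2)=z(1-z)$. Note that $R_0[1/\zeta]=A'[t][1/\zeta]$, and that $\zeta=1$ in $A'[t]/(v_1,v_2)$.

\emph{The class.} The ring $R_0$ is the fiber product of the surjection $A'[t]\to D\times D$ and the diagonal $D\to D\times D$. By \ref{A:Milnor},
\[
 P:=\{b\in A'[t]^2\mid b(1)\equiv\alpha_nb(0)\bmod J\}
\]
is a projective $R_0$-module with $P\otimes_{R_0} A'[t]=A'[t]^2$. As $\det\alpha_n=1$, we have $\bigwedge^2P=R_0$. The vector $v$ lies in $P$, and this section has no zero on $V(\zeta)$. Its Koszul complex $R_0\to P\to\bigwedge^2P$ is therefore quasi-isomorphic to its own localization at $\zeta$, which is isomorphic to $\Kos(x)[1/\zeta]=\KK(\omega_n)$. Hence $[\omega_n]=2-[P]$.

Up to sign this class is the image of $(\alpha_n,1)$ in the exact sequence
\[
 K_1(A'_k[t])\oplus K_1(D_k)\longrightarrow K_1(D_k)\times K_1(D_k)\longrightarrow K_0(R_{0,k}).
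\]
Since $K_1(A'_k[t])=k^*$, the image of the first map is the diagonal. So $[\omega_n]$ has infinite order for $n\notin\DD$ by Proposition~\ref{prop:K1}.

\emph{Triviality.} Let $n\in\DD$ and write $\alpha_n=\prod_iT(b_i,c_i)$. Choose lifts $\tilde b_i,\tilde c_i$ to $A'$ and put
\[
 \beta:=\prod_iT(\tilde b_i,t\tilde c_i)\in\SL_2(A'[t]),\qquad f:=\beta^{-1}v .
\]
Then $f(0)=e_1\equiv f(1)$, so $f\in R_0^2$. We claim that $f_1,f_2$ generate $I:=I(\omega_n)$. After inverting $\zeta$ both ideals become $(v_1,v_2)$. A prime of $R_0$ containing $\zeta$ does not contain $z$. It does not contain both $f_1$ and $f_2$ either, since a prime of $A'[t]$ above it would contain $\zeta,v_1,v_2$. This proves the claim.

As $\zeta$ is invertible modulo $I$, we have $R_0/I=A'[t]/(v_1,v_2)$. The matrix $\zeta\beta$ has entries in $R_0$, and modulo $I$ it equals $\beta$, which is a product of transvections. So $\zeta\beta\equiv\beta'\bmod I$ for some $\beta'\in\SL_2(R_0)$. The entries of $\beta'f$ generate $I$, and $x=\zeta\beta f\equiv\beta'f\bmod I^2$.
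\end{proof}

\subsection{Oriented ideals in normal rings}

Write $R_0=A''/(g_1,\dots,g_c)$ with a polynomial ring $A''$ over $\Q$. For $s\ge1$ put
\[
 R'_s:=A''[u_j,w_{ij}\mid 1\le i\le c,\ 1\le j\le s]\Big/\Bigl(g_i-\sum_ju_jw_{ij}\Bigm|1\le i\le c\Bigr)
\]
and $U_s:=\Spec R'_s\setminus V(u)$. Where $u_j\ne0$ the equations can be solved for $w_{1j},\dots,w_{cj}$. Thus $u:U_s\to\Af^s\setminus\{0\}$ is a Zariski locally trivial fibration in affine spaces, and $U_s$ is smooth and geometrically integral. Let $R_s$ be the normalization of the image of $R'_s$ in the function field of $U_s$. It is finitely generated, $R_{s,k}$ is a normal domain, and $\Spec R_s\setminus V(u)=U_s$.

\begin{lemm}\label{lemm:Rs}
The homomorphism $R'_s\to R_0[u]$ given by $w_{ij}\mapsto0$ extends to $R_s$. If $s\ge c+2$, then $R_s=R'_s$, and this ring is a factorial complete intersection.
\end{lemm}

\begin{proof}
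The closed subscheme $w=0$ of $U_s$ is $\Spec R_0\times(\Af^s\setminus\{0\})$. So an element of $R_s$ restricts to an element of $R_0[u][1/u_1]$ which is integral over $R_0[u]$. The order in $u_1$ is a valuation, because $R_0$ is a domain. Hence the restriction lies in $R_0[u]$.

Let $s\ge c+1$. Every component of $\Spec R'_s$ has dimension at least $\dim A''+s+cs-c=\dim U_s$. The set $V(u)=\Spec R_0\times\Af^{cs}$ has smaller dimension. So $R'_s$ is an irreducible and generically reduced complete intersection, hence a domain. If $s\ge c+2$, then $u_s$ is a prime element, since $R'_s/(u_s)$ is a polynomial ring over $R'_{s-1}$. The ring $R'_s[1/u_s]$ is a localization of a polynomial ring. By Nagata's criterion $R'_s$ is factorial, and in particular normal.
\end{proof}

\begin{prop}\label{prop:higher}
Let $s\ge0$. From $n$ one can compute an oriented ideal $\omega_n^s$ of length $s+2$ in $R_s$ which is trivial if $n\in\DD$, and whose class has infinite order in $K_0(R_{s,k})$ if $n\notin\DD$.
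\end{prop}

\begin{proof}
For $s=0$ take $\omega_n$. Let $s\ge1$. Lift the entries $x,y,z$ of $\omega_n$ to $A''$, keeping their names, and write $z(1-z)-x\cdot y=\sum_i\gamma_ig_i$. With $y'_j:=\sum_i\gamma_iw_{ij}$ we obtain the oriented ideal
\[
 \omega_n^s:=\bigl((x,u),\ (y,y'),\ z\bigr).
\]

Let $n\in\DD$. The generators of $I(\omega_n)$ from Proposition~\ref{prop:two} lift to elements $f_1,f_2\in A''$ with $f_i\equiv x_i\bmod(x,z)^2$. The map $A''\to R_s/(u)$ factors through $R_0$. Hence $f_1,f_2,u_1,\dots,u_s$ generate $I(\omega^s_n)$, and $\omega_n^s$ is trivial.

Now work over $k$ and suppose that $l[\omega_n^s]=0$ with $l>0$. The complex $\KK(\omega_n^s)$ is acyclic on $U_s$. By \ref{A:TT}, $l$ times its class in $K_0(R_s\text{ on }V(u))$ is the boundary of an element of $K_1(U_s)$. By \ref{A:Quillen} this element comes from $K_1(\Af^s\setminus\{0\})$. So its boundary comes from $K_0(\Af^s\text{ on }\{0\})$, which is generated by $\Kos(u)$. Thus
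\[
 l\,[\KK(\omega_n^s)]=j\,[\Kos(u)]\quad\text{in }K_0(R_s\text{ on }V(u))
\]
for some $j\in\Z$.

We extend scalars along the map $R_s\to R_0[u]$ of Lemma~\ref{lemm:Rs} and then restrict them to $R_0$. A perfect complex over $R_0[u]$ supported on $V(u)$ has finitely generated homology and finite Tor-dimension over $R_0$, so it is perfect over $R_0$. This operation turns $\Kos(u)$ into $R_0$ and $\KK(\omega_n^s)$ into $\KK(\omega_n)$, up to quasi-isomorphism. We get $l[\omega_n]=j$ in $K_0(R_{0,k})$. Comparing ranks gives $j=0$, and then $n\in\DD$ by Proposition~\ref{prop:two}.
\end{proof}

\subsection{From oriented ideals to projective modules}

\begin{prop}\label{prop:bor}
For $r\ge2$ there is a projective $O_r$-module $F$ of rank $r$ with the following property. Let $\omega:O_r\to B$ be an oriented ideal and $F(\omega):=F\otimes_{O_r}B$. Then $\eu(F(\omega))=(r-1)!\,[\omega]$, and $F(\omega)$ is free if $\omega$ is trivial.
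\end{prop}

\begin{proof}
Consider the row $(x_1,\dots,x_{r-1},x_r^{(r-1)!})$ on the open set $z\ne1$ of $\Spec O_r$, and the row $(1,0,\dots,0)$ on the open set $z\ne0$. On the intersection $x$ is unimodular, so by \ref{A:Suslin} the two rows differ there by an invertible matrix. Gluing free modules along this matrix gives $F$ together with a linear form $F\to O_r$. The Koszul complex of this form resolves
\[
 O_r/(x_1,\dots,x_{r-1},x_r^{(r-1)!})\bigl[\tfrac1{1-z}\bigr].
\]
This module has a filtration with $(r-1)!$ factors $O_r/(x,z)$. The formula for the Euler class follows over $O_r$, and over $B$ by base change.

Next we show that, up to isomorphism, $F(\omega)$ depends only on $x$ and $I(\omega)$. Consider the moves
\begin{align}
 (x,y,z)&\mapsto\bigl(x,\ y+(1-2z-b\cdot x)\,b,\ z+b\cdot x\bigr),\label{eq:move1}\\
 (x,y,z)&\mapsto(x,\ y+\Theta x,\ z),\label{eq:move2}
\end{align}
where $b$ is a vector and $\Theta$ is an alternating matrix. Each of them is a morphism $\Spec O_r\times\Af^l\to\Spec O_r$ which is the identity over the origin of $\Af^l$. By Lindel's theorem \ref{A:Lindel}, the pullback of $F$ along it is isomorphic to the pullback along the projection. So the moves do not change the isomorphism class of $F(\omega)$.

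Let $(x,y,z)$ and $(x,y',z')$ have the same underlying ideal. Then $z$ and $z'$ are idempotents of $B/(x)$ which generate the same ideal, so they agree modulo $(x)$. After a move \eqref{eq:move1} we may assume $z=z'$. Put $\vartheta:=z(1-z)$. We apply \eqref{eq:move1} to the first triple with $b=(2z-1)y$ and to the second with $b=(2z-1)y'$. Both last entries become $z+(2z-1)\vartheta$, and the middle entries become $\vartheta(3+4\vartheta)y$ and $\vartheta(3+4\vartheta)y'$. These triples differ by a move \eqref{eq:move2}, because
\[
 \vartheta\,(y-y')=(y\,y'^{\top}-y'y^{\top})\,x .
\]

Finally let $\omega$ be trivial, with generators $f$. Then $x=\Pi f$ for a matrix of the form $\Pi=1+\sum_if_i\Pi_i$. Regard the entries of $f$ and of the $\Pi_i$ as indeterminates over $\Q$. In the resulting polynomial ring write $z':=1-\det\Pi=g\cdot f$ with a vector $g$. Then
\[
 z'(1-z')=g\cdot\adj(\Pi)x\qquad\text{and}\qquad f=z'f+\adj(\Pi)x .
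\]
So $\omega':=(x,\adj(\Pi)^{\top}g,z')$ is an oriented ideal with underlying ideal $(f)$. The module $F(\omega')$ is free by the Quillen--Suslin theorem. Its specialization to $B$ is isomorphic to $F(\omega)$ by the previous paragraph.
\end{proof}

\section{The uncomputability of the arithmetic rank}\label{sec:proofs}

The subvarieties in Theorem~\ref{thm:main} come from zero sections of vector bundles. We first show that an Euler class of infinite order prevents a zero section from being a set-theoretic complete intersection, even formally.

\subsection{The obstruction}

\begin{lemm}\label{lemm:obstruction}
Let $B$ be a Noetherian domain and $E$ a projective $B$-module of rank $r$. Let $\Sigma$ be $\Sym_B(E)$ or its completion along the augmentation ideal. If the augmentation ideal of $\Sigma$ is the radical of $(f_1,\dots,f_r)$, then $\eu(E)$ has finite order in $K_0(B)$.
\end{lemm}

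\begin{proof}
The ring $\Sigma$ is Noetherian and flat over $B$, and $L:=\Sigma/(f)$ is a finite $B$-module. At a maximal ideal containing $f$, the local ring of the fiber of $\Sigma$ over $B$ is regular of dimension $r$, and $f$ is a system of parameters in it. By \cite[Corollary to Theorem~22.5]{Mat}, the sequence $f$ is regular in $\Sigma$ at this maximal ideal, and $L$ is flat over $B$ there. So $\Kos(f)$ resolves $L$, and $L$ is a projective $B$-module. Its rank is positive, as it surjects onto $B$.

We compute $L\otimes^{\mathbf L}_\Sigma B$ in two ways. Resolving $L$ gives a complex with terms $\bigwedge^iB^r$. Resolving $B$ by the Koszul complex of $E$ gives a complex with terms $L\otimes_B\bigwedge^iE$. Hence
\[
 [L]\cdot\eu(E)=\sum_i(-1)^i\binom ri=0 .
\]
Classes of rank zero in $K_0(B)$ are nilpotent \cite[II.4]{Wei}, so $[L]$ is a unit in $K_0(B)\otimes\Q$.
\end{proof}

\subsection{Prime ideals in affine domains}

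\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s:=r-2$. Fix an idempotent $l\times l$ matrix over $O_r$ with image $F$. Its specialization along $\omega_n^s$ is computable from $n$, and it gives a decomposition $R_s^l=E_n\oplus E'_n$ with $E_n=F(\omega_n^s)$. Let
\[
 R:=R_s[Y_1,\dots,Y_l]=\Sym(E_n\oplus E'_n),
\]
and let $\pp_n\subset R$ be the ideal generated by $E_n$. It is given by $l$ computable linear forms. Locally on $\Spec R_s$ it is generated by $r$ variables of a linear coordinate system, and $R_k/\pp_nR_k=\Sym(E'_n)_k$ is a domain. So $\pp_nR_k$ is a prime local complete intersection ideal of height $r$.

If $n\in\DD$, then $E_n$ is free by Propositions~\ref{prop:higher} and~\ref{prop:bor}, and $\pp_n$ is generated by $r$ elements.

Conversely, suppose that $\ara(\pp_nR_k)\le r$. Dividing by $E'_n$, we find that the augmentation ideal of $\Sym(E_n)_k$ is the radical of $r$ elements. By Lemma~\ref{lemm:obstruction} the class $\eu(E_n)=(r-1)!\,[\omega_n^s]$ has finite order in $K_0(R_{s,k})$. Hence $n\in\DD$ by Proposition~\ref{prop:higher}.

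Thus $\pp_nR_k$ is a set-theoretic complete intersection if and only if $n$ lies in the nonrecursive set $\DD$. The ring $R$ is normal for $s\ge1$. For $s\ge c+2$ it is a factorial complete intersection by Lemma~\ref{lemm:Rs}.
\end{proof}

\subsection{Graded and complete local domains}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Take $R$, $E_n$ and $\pp_n$ as above with $r=2$. Fix generators of the $\Q$-algebra $R$, and let $R_{\le d}$ be the span of their monomials of degree at most $d$. Then
\[
 H:=\bigoplus_{d\ge0}R_{\le d}\,u^d\subset R[u]
\]
is a standard graded domain with $H[1/u]=R[u^{\pm1}]$. Its completion $\widehat H$ at the irrelevant ideal is a subring of $R[[u]]$.

Choose $d$ such that the given generators $g$ of $\pp_n$ lie in $R_{\le d}$, and let $\mathfrak a_n\subset uH$ be generated by the elements $gu^{d+1}$. Its zero set is the union of $V(u)$ and the zero set of $\pp_nR[u^{\pm1}]$. So its radical does not depend on $d$ or on the chosen generators. If $n\in\DD$, it is therefore the radical of two homogeneous elements.

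All versions of the theorem follow once we show that $\ara(\mathfrak a_n\widehat H)\le2$ implies $n\in\DD$. Put $B:=R_0((u))$, which is a Noetherian domain. Consider the ring homomorphisms
\[
 \widehat H\longrightarrow R((u))\longrightarrow\Sym(E_n)((u))\longrightarrow\prod_{j\ge0}\Sym^j(E_n)((u)) .
\]
The last ring is the completed symmetric algebra of $E_n\otimes_{R_0}B$, and the image of $\mathfrak a_n$ generates its augmentation ideal. By Lemma~\ref{lemm:obstruction} the class $\eu(E_n)=[\omega_n]$ has finite order in $K_0(B)$. By Lemma~\ref{lemm:laurent} it has finite order in $K_0(R_0)$. So $n\in\DD$.
\end{proof}

\subsection{Neighborhoods in a smooth variety}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $Y:=\Spec(O_2\otimes A'')$. The oriented ideal $\omega_n$ and the surjection $A''\to R_0$ embed $\Spec R_0$ as a closed subvariety $W_n\subset Y$, whose equations are computable from $n$.

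Let $n\in\DD$. We lift the generators of $I(\omega_n)$ from Proposition~\ref{prop:two} to functions $f_1,f_2$ on $Y$ with $f_i\equiv x_i\bmod(x,z)^2$. By Nakayama's lemma they generate the ideal of $Z$ near $Z$. So $V(f_1,f_2)$ is the disjoint union of $Z$ and a closed set $Z'$. On $W_n$ the functions $f_1,f_2$ cut out $Z\cap W_n$. Hence $Y\setminus Z'$ is a neighborhood of $W_n$ as required.

Conversely, let $U\supset W_n$ be open and $Z\cap U=V(f_1,f_2)$. If this set is empty, then $[\omega_n]=0$. Otherwise $\Kos(f_1,f_2)$ resolves $\OO_U/(f_1,f_2)$, so this sheaf has class zero in $K_0(U)$. Since $Z\cap U$ is open in an affine space, the Grothendieck group of its coherent sheaves is $\Z$. By d\'evissage the class of $\OO_U/(f_1,f_2)$ is thus a positive multiple of $[\OO_{Z\cap U}]$. The latter class restricts to $[\omega_n]$ on $W_n$. In both cases $[\omega_n]$ has finite order, and $n\in\DD$.
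\end{proof}

\appendix

\section{Results from algebraic \texorpdfstring{$K$}{K}-theory}\label{sec:app}

We list the published results used above, in the form in which we need them.

{\renewcommand\theenumi{(K\arabic{enumi})}
\renewcommand\labelenumi{\theenumi}
\begin{enumerate}
\item\label{A:MS} Let $N$ be a nilpotent ideal of a $\Q$-algebra $C$ such that $C\to C/N$ splits. Let $K_2(C,N)$ and $\Omega_{C,N}$ be the kernels of the induced maps on $K_2$ and on absolute differentials. Then $K_2(C,N)\cong\Omega_{C,N}/dN$. For $a\in N$ and a unit $u$, the symbol $\{1+a,u\}$ corresponds to $\log(1+a)\,du/u$, up to a sign convention. See \cite{Blo} and \cite[Example~3.12]{MS}.

\item\label{A:Milnor} The commutator of lifts of $\diag(u,u^{-1})$ and $\diag(v,v^{-1})$ to the stable Steinberg group is $\{u,v\}^2$ \cite[\S8]{Mil}. Let $B=B_1\times_{B'}B_2$ with $B_1\to B'$ surjective. Patching $B_1^r$ and $B_2^r$ along an invertible matrix over $B'$ gives a projective $B$-module $P$ with $P\otimes_BB_i=B_i^r$. Sending the matrix to $[P]-r$ defines the last map of an exact sequence $K_1(B_1)\oplus K_1(B_2)\to K_1(B')\to K_0(B)$ \cite[\S\S2--3]{Mil}.

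\item\label{A:Quillen} A flat morphism of smooth varieties whose fibers are affine spaces induces isomorphisms on all $K$-groups \cite[\S7, Proposition~4.1]{Qui}.

\item\label{A:TT} Let $Z$ be a closed subset of a Noetherian scheme $X$, and let $K_0(X\text{ on }Z)$ be the Grothendieck group of perfect complexes which are acyclic outside $Z$. The sequence $K_1(X\setminus Z)\to K_0(X\text{ on }Z)\to K_0(X)$ is exact and natural under pullback \cite[Theorem~5.1]{TT}.

\item\label{A:Suslin} If $(x_1,\dots,x_r)$ is a unimodular row, then $(x_1,\dots,x_{r-1},x_r^{(r-1)!})$ is the first row of an invertible matrix \cite{Sus}.

\item\label{A:Lindel} If $B$ is a smooth algebra over a field, then every finitely generated projective module over $B[t_1,\dots,t_l]$ is extended from $B$ \cite{Lin}. When $B$ is the field itself, this is the Quillen--Suslin theorem.
\end{enumerate}}

The following fact is standard, and we include its short proof.

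\begin{lemm}\label{lemm:laurent}
For a Noetherian ring $B$ the map $K_0(B)\to K_0(B((u)))$ is injective.
\end{lemm}

\begin{proof}
Let $P,P'$ be finitely generated projective $B$-modules with $P((u))\cong P'((u))$. After multiplication by a power of $u$, the isomorphism maps $P[[u]]$ into $P'[[u]]$. The cokernel $L$ is killed by a power of $u$, so it is finite over $B$. It is the kernel of the surjection $P((u))/P[[u]]\to P'((u))/P'[[u]]$ of projective $B$-modules, so it is projective over $B$. Let $\varphi$ be the action of $u$ on $L$. Then $u-\varphi:L[[u]]\to L[[u]]$ is a second projective resolution of $L$ over $B[[u]]$. Schanuel's lemma and reduction modulo $u$ give $P\oplus L\cong P'\oplus L$.
\end{proof}

\end{document}
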